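\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Ec}{\mathcal E}
\DeclareMathOperator{\osc}{osc}

\title{On the sharp regularity of superquadratic Hamilton-Jacobi equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time-dependent viscous Hamilton-Jacobi equations whose Hamiltonian is only known to lie between $h_0|Du|^\gamma-f$ and $h_1|Du|^\gamma+f$, with $\gamma>2$ and $f\in L^q$, $q>(N+2)\frac{\gamma-1}\gamma$. We prove that maximal $L^q$-regularity holds if and only if
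\[
\frac{h_1}{h_0}\le\frac12\Big(\frac{\gamma-1}{\gamma-2}\Big)^{\gamma-1}.
\]
Above this threshold the gradient can blow up at an interior point, even when $f=0$, and we determine the optimal H\"older exponent. For every value of $h_1/h_0$ we prove a Meyers-type estimate, and deduce the existence of strong solutions which are regular outside a small closed set. The main tool is a monotonicity formula, obtained by delaying the optimal control.
\end{abstract}

\section{Introduction}

This paper deals with the regularity of solutions to
\begin{equation}\label{hj}
-\partial_tu-\Delta u+H(x,t,u,Du)=0\qquad\text{on }Q=\Omega\times(0,T),
\end{equation}
with $\Omega\subset\R^N$ a bounded domain, when nothing is known about $H$ except its size:
\begin{equation}\label{growth}
h_0|\xi|^\gamma-f(x,t)\le H(x,t,v,\xi)\le h_1|\xi|^\gamma+f(x,t).
\end{equation}
We always assume that
\[
\gamma>2,\qquad 0<h_0\le h_1,\qquad 0\le f\in L^q(Q),\qquad q_0:=\frac{N+2}{\gamma'}<q<\infty .
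\]
No convexity in $\xi$ and no continuity in $(x,t)$ are required. The model case is $H=h(x,t)|\xi|^\gamma-g(x,t)$, with $h$ measurable, $h_0\le h\le h_1$, and $g\in L^q$ of arbitrary sign.

Up to the natural growth $\gamma=2$, size conditions are enough for both the regularity and the existence theory \cite{LSU,BMP}. For $\gamma>2$, Cirant \cite{Ci} proved maximal $L^q$-regularity in the model case with \emph{continuous} $h$. This is the parabolic version of a conjecture of P.-L.~Lions. His estimate depends on the modulus of continuity of $h$, which is not available when $h$ depends on another unknown, such as the density of a mean field game. This leaves the question of what survives beyond the natural growth under \eqref{growth} alone. The answer depends on the ratio $\Lambda=h_1/h_0$, and on how it compares with
\[
\Lambda_*=\frac12\Big(\frac{\gamma-1}{\gamma-2}\Big)^{\gamma-1}.
\]

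In the first three statements, $u\in W^{2,1}_q(Q)$ is a strong solution of \eqref{hj}--\eqref{growth} with $\|u\|_{L^\infty(Q)},\|f\|_{L^q(Q)}\le K$. We let $Q'=\Omega'\times(0,T')$, with $\Omega'\Subset\Omega$ and $T'<T$. The constant $C$ depends only on $K,N,\gamma,q,h_0,h_1$ and the cylinders involved.

\begin{theorem}\label{maxreg}
The estimate
\begin{equation}\label{mr}
\|\partial_tu\|_{L^q(Q')}+\|D^2u\|_{L^q(Q')}+\||Du|^\gamma\|_{L^q(Q')}\le C
\end{equation}
holds if and only if $\Lambda\le\Lambda_*$. If $\Lambda>\Lambda_*$, it fails on every subcylinder of $Q$, already for $H=h(x,t)|\xi|^\gamma$ and $f=0$.
\end{theorem}

The threshold depends neither on $N$ nor on $q$. It tends to infinity as $\gamma\downarrow2$, equals $2$ for $\gamma=3$, and decreases to $e/2$ as $\gamma\to\infty$.

To describe what happens above it, note that $\alpha\mapsto\alpha^{\gamma-1}(\gamma-(\gamma-1)\alpha)$ is an increasing bijection of $[0,1]$, whose value at $\alpha_0=\frac{\gamma-2}{\gamma-1}$ is $1/\Lambda_*$.

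\begin{theorem}\label{holder}
Let $\Lambda\ge\Lambda_*$, and define $\alpha\in(0,\alpha_0]$ and $\beta$ by
\begin{equation}\label{alpha}
\alpha^{\gamma-1}\big(\gamma-(\gamma-1)\alpha\big)=\frac{h_0}{h_1},\qquad \beta=\frac{\alpha}{\gamma-(\gamma-1)\alpha}.
\end{equation}
Then
\[
|u(x,t)-u(y,s)|\le C\big(|x-y|^\alpha+|t-s|^\beta\big)\qquad\text{on }Q'.
\]
If $\Lambda>\Lambda_*$, the exponent $\alpha$ cannot be increased, even when $f=0$.
\end{theorem}

Part of the second order regularity persists for every $\Lambda$.

\begin{theorem}\label{meyers}
There exists $q_1\in(1,q)$, depending only on $N,\gamma,q,h_0,h_1$, such that for every cylinder $Q''\Subset Q$
\[
\|\partial_tu\|_{L^{q_1}(Q'')}+\|D^2u\|_{L^{q_1}(Q'')}+\||Du|^\gamma\|_{L^{q_1}(Q'')}\le C .
\]
\end{theorem}

This prevents the nonlinear term from concentrating, and leads to an existence theorem. We state it on the torus, since Dirichlet conditions may be lost when $\gamma>2$.

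\begin{theorem}\label{exist}
Let $H$ be a Carath\'eodory function satisfying \eqref{growth} on $\T^N\times(0,T)$, and let $u_T\in C(\T^N)$. There exists $u\in C(\T^N\times[0,T])$, with $u(T)=u_T$ and $\partial_tu,D^2u,|Du|^\gamma\in L^{q_1}_{\rm loc}$, which solves \eqref{hj} almost everywhere. Moreover, $u\in W^{2,1}_{q,\rm loc}$ outside a relatively closed set $\Sigma\subset\T^N\times(0,T)$ of parabolic Hausdorff dimension at most $N+2-\gamma'q_1$. If $\Lambda\le\Lambda_*$, then $\Sigma$ is empty.
\end{theorem}

Let us compare these results with earlier ones. Lions' conjecture was proved for stationary equations in \cite{CGell,CV}, and for parabolic ones in \cite{CGpar,Ci}. The endpoint $q=q_0$ is studied in \cite{KZ}, and Liouville theorems for constant $h$ are proved in \cite{Ci,ChS}. Since \eqref{mr} is local, Theorem \ref{maxreg} contains the maximal regularity theorem of \cite{Ci}. It is observed in \cite[Remark 3.4]{Ci} that the $\alpha_0$-H\"older estimate tolerates sufficiently small jumps of $h$, and Theorem \ref{holder} gives their exact admissible size. This restriction is a parabolic phenomenon: stationary subsolutions are $\alpha_0$-H\"older whatever the value of $\Lambda$ \cite{DAP}.

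The closest work on rough Hamiltonians is that of Cannarsa and Cardaliaguet \cite{CC}. For bounded $f$, they obtain H\"older estimates from a reverse H\"older inequality along optimal trajectories, and they show by a first order example that Lipschitz estimates fail. The exponent \eqref{alpha} corresponds to the power functions which are extremal in the one-dimensional reverse H\"older inequality \cite{DS}. H\"older estimates with an unspecified exponent, for right-hand sides bounded from below, are proved in \cite{CS,SV}. The papers \cite{CC,CS,SV} allow more general diffusions than we do. Theorem \ref{meyers} is a viscous counterpart of the first order estimate of Cardaliaguet, Porretta and Tonon \cite{CPT}. Finally, in the examples of interior gradient blow-up that we know of, such as \cite{AF}, the nonlinear term changes sign, whereas here it is coercive.

Section \ref{sec:osc} contains the monotonicity formula, and Section \ref{sec:hol} the H\"older estimates. The counterexample is built in Section \ref{sec:ex}, and Theorem \ref{meyers} is proved in Section \ref{sec:mey}. Theorems \ref{maxreg} and \ref{exist} follow in Section \ref{sec:max}. Three auxiliary lemmas, which do not rely on the other results, are collected in Appendix \ref{app}.

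\medskip
\textbf{Strategy of the proofs.} The upper bound on $H$ provides a trajectory $dX=b\,ds+\sqrt2\,dW$ along which $u$ decreases, on average, by at least a multiple of $\int|b|^{\gamma'}$. The lower bound says that along \emph{any} trajectory $u$ decreases by at most a larger multiple of the energy. So no trajectory with the same endpoints as $X$ can be much cheaper than $X$.

Without diffusion one compares $X$ with a segment, as in \cite{CC}. With diffusion this competitor is not adapted, and cancelling the noise costs $t^{\alpha_0/2}$, which is precisely the size we have to beat. We keep the noise instead, and \emph{delay} the control: $b_s$ is replaced by $\phi'(s)b_{\phi(s)}$, where $\phi(s)\le s$ and $\phi(t)=t$. The new control is adapted and reaches the same point. It is cheaper when the energy concentrates near $s=0$, and this gives a monotonicity formula with no loss in the constants. Two different starting points are then compared by bending the trajectory, as in \cite{Ci}.

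At $\Lambda=\Lambda_*$ the formula gives exactly the scaling exponent $\alpha_0$. The diffusion excludes the case of equality, so the $\alpha_0$-seminorm is small at small scales, and the nonlinear term can be absorbed. For $\Lambda>\Lambda_*$, the counterexample is a self-similar non-entropic shock, which focuses too fast for the diffusion to act. Theorem \ref{meyers} uses a stopping time argument on intrinsic cylinders, in the spirit of \cite{KL,CPT}, which switches between the viscous and the first order geometry.

\medskip
\textbf{Notations.}
\begin{itemize}
\item $\alpha_0=2-\gamma'$, $\ \delta=\frac12\big(\gamma'-\frac{N+2}q\big)>0$, and $\delta_1=\min\{\delta,\gamma'-1\}$.
\item $Q_r=B_r\times(0,r^2)$. On a cylinder, $\osc^xu=\sup_t\osc u(\cdot,t)$.
\item We use \eqref{hj}--\eqref{growth} only through the case $\sigma=1$ of
\begin{equation}\label{S}
h_0|Du|^\gamma-f\le\partial_tu+\sigma\Delta u\le h_1|Du|^\gamma+f .
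\end{equation}
We set $\|f\|_\sigma=\sigma^{-\frac12(\gamma'+\frac Nq)}\|f\|_{L^q}$. If $u$ satisfies \eqref{S}, so does
\begin{equation}\label{scale}
w(y,s)=R^{-\gamma'}\tau^{\gamma'-1}u(x_0+Ry,t_0+\tau s),
\end{equation}
with the same $h_0,h_1$, with viscosity $\tilde\sigma=\sigma\tau/R^2$, and with right-hand side $g=(\tau/R)^{\gamma'}f$. On corresponding sets, $\|g\|_{\tilde\sigma}=\tau^\delta\|f\|_\sigma$. We call the case $\tau=R^2$ the \emph{parabolic scaling}.
\item Since $q>q_0$, convergence in $W^{2,1}_q$ implies, locally, uniform convergence and convergence of the gradients in $L^{\gamma q}$. We can therefore mollify $u$, at the price of an error in \eqref{S} which is arbitrarily small in $L^q$. \emph{In all a priori estimates we assume that $u$ is smooth and $f$ is continuous.}
\end{itemize}

\section{Oscillation estimates}\label{sec:osc}

In this section and the next, $u$ satisfies \eqref{S} on $\overline Q_1$, with
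\begin{equation}\label{K}
0<\sigma\le1,\qquad \osc_{Q_1}u\le K,\qquad\|f\|_\sigma\le K .
\end{equation}
Constants do not depend on $\sigma$. Increasing $h_1$ if necessary, we assume $\Lambda\ge\Lambda_*$. With $\alpha$ as in \eqref{alpha}, let
\begin{equation}\label{exps}
\theta=\frac1{\gamma-(\gamma-1)\alpha},\quad \beta=\alpha\theta=1-\gamma'(1-\theta),\quad\kappa=(1-\alpha)\theta=(1-\theta)(\gamma'-1).
\end{equation}
Then $\theta\le1/2$ and $\beta\le\alpha_0/2$. Define $\ell_i$ by $h_i|\xi|^\gamma=\sup_b\{-b\cdot\xi-\ell_i|b|^{\gamma'}\}$. Since $\ell_0/\ell_1=\Lambda^{\gamma'-1}$, equation \eqref{alpha} means that
\begin{equation}\label{ell}
\ell_0\,\theta^{1-\gamma'}=\ell_1/\alpha .
\end{equation}

Let $W$ be a Brownian motion, and let $X_s=\int_0^sb_r\,dr+\sqrt{2\sigma}\,W_s$, where
\[
b_s=-\gamma h_1|Du|^{\gamma-2}Du(X_s,s)\quad\text{for }s<\tau,\qquad b_s=0\quad\text{for }s\ge\tau .
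\]
Here $\tau\le 1$ is the first time at which $\int_0^s|b|$ or $\sqrt{2\sigma}|W_s|$ reaches $1/3$, or $s$ reaches $1$. Set
\[
\Ec(t)=\E\int_0^t|b_s|^{\gamma'}ds,\qquad\bar\Ec(t)=\frac\kappa{t^\kappa}\int_0^t\Ec(r)\,r^{\kappa-1}dr,\qquad\Theta(t)=t^{-\beta}\bar\Ec(t).
\]
An integration by parts gives
\begin{equation}\label{ibp}
\int_0^t(r/t)^\kappa\,d\Ec(r)=\Ec(t)-\bar\Ec(t)=\frac t\kappa\,\bar\Ec'(t).
\end{equation}

\begin{proposition}\label{mono}
There exist $t_*\in(0,1/2)$ and $C$ such that, on $(0,t_*]$,
\begin{equation}\label{monot}
\Theta(t)\le C\qquad\text{and}\qquad\Theta(t)+Ct^{\delta_1}\ \text{ is nondecreasing.}
\end{equation}
Moreover, for $0<t\le t_*/2$ and $|y|\le1/3$,
\begin{equation}\label{xosc}
u(y,0)-u(0,0)\le C\big(t^\beta\Theta(2t)+t^{\beta+\delta_1}+|y|^{\gamma'}t^{1-\gamma'}\big).
\end{equation}
\end{proposition}

\begin{proof}
By It\^o's formula, the upper bound in \eqref{S} and \eqref{krylov},
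\begin{equation}\label{leader}
u(0,0)\ge\E\,u(X_{t\wedge\tau},t\wedge\tau)+\ell_1\Ec(t)-Ct^\delta\big(\Ec(t)+t^\beta\big).
\end{equation}
In particular, $\Ec(t_*)\le C$ if $t_*$ is small.

Fix $t\le t_*$ and $|y|\le1/3$. Let $\phi(s)=t(s/t)^{1/\theta}$, and define on $[0,t]$
\[
c_s=\phi'(s)\,b_{\phi(s)}-\frac yt,\qquad Y_s=y+\int_0^sc_r\,dr+\sqrt{2\sigma}\,W_s,\qquad\widetilde\Ec=\E\int_0^t|c_s|^{\gamma'}ds .
\]
Since $\phi(s)\le s$, the control $c$ is adapted and $|Y_s|\le1$ for $s\le\tau$. Furthermore, $Y_t=X_t$. The lower bound in \eqref{S} gives $\partial_tu+\sigma\Delta u+c\cdot Du\ge-\ell_0|c|^{\gamma'}-f$. Hence, again by \eqref{krylov},
\begin{equation}\label{follower}
u(y,0)\le\E\,u(Y_{t\wedge\tau},t\wedge\tau)+\ell_0\widetilde\Ec+Ct^\delta\big(\widetilde\Ec+t^\beta\big).
\end{equation}
The expectations in \eqref{leader} and \eqref{follower} differ by at most $K\,\mathbb P(\tau<t)$. By the inequalities of Markov, H\"older and Doob,
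\[
\mathbb P(\tau<t)\le Ct^{\gamma'-1}\Ec(t)+Ct .
\]
As $\beta+\delta_1\le1$, we obtain
\begin{equation}\label{both}
u(y,0)-u(0,0)+\ell_1\Ec(t)\le\ell_0\widetilde\Ec+Ct^{\delta_1}\big(\Ec(t)+\widetilde\Ec+t^\beta\big).
\end{equation}

Take first $y=0$. If $r=\phi(s)$, then $\phi'(s)=\theta^{-1}(r/t)^{1-\theta}$. Thus \eqref{ibp} gives $\widetilde\Ec=\theta^{1-\gamma'}(\Ec-\bar\Ec)$, and by \eqref{ell} inequality \eqref{both} becomes
\[
\Ec-\bar\Ec\ge a\,\Ec-Ct^{\beta+\delta_1},\qquad a=\alpha-Ct^{\delta_1}.
\]
Reduce $t_*$ so that $a\ge0$. Equivalently, $(1-a)(\Ec-\bar\Ec)\ge a\bar\Ec-Ct^{\beta+\delta_1}$. Since $\kappa\alpha/(1-\alpha)=\beta$, it follows from \eqref{ibp} that
\[
t\bar\Ec'\ge(\beta-Ct^{\delta_1})\bar\Ec-Ct^{\beta+\delta_1},\qquad\text{that is,}\qquad\Theta'\ge-Ct^{\delta_1-1}(1+\Theta).
\]
Integrating $(\log(1+\Theta))'$ from $t$ to $t_*$ shows that $\Theta\le C$, and \eqref{monot} follows.

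For general $y$ we have $\widetilde\Ec\le C\Ec(t)+C|y|^{\gamma'}t^{1-\gamma'}$. Since $\Ec$ is nondecreasing, $(1-2^{-\kappa})\Ec(t)\le\bar\Ec(2t)$. Hence \eqref{both} gives \eqref{xosc}.
\end{proof}

\section{H\"older regularity}\label{sec:hol}

\begin{proposition}\label{hold}
Under \eqref{K}, $\ |u(x,t)-u(y,s)|\le C(|x-y|^\alpha+|t-s|^\beta)$ on $Q_{3/4}$.
\end{proposition}

\begin{proof}
For small $|y|$, take $t=|y|^{1/\theta}$ in \eqref{xosc}. By \eqref{exps} and \eqref{monot}, $u(y,0)-u(0,0)\le C|y|^\alpha$. After a translation and a fixed parabolic scaling, this applies at every point of $\overline Q_{7/8}$. The estimate in space follows.

Now apply \eqref{scale} at a point of $\overline Q_{3/4}$, with $\tau$ small and $R=\tau^\theta$. Then $R^{\gamma'}\tau^{1-\gamma'}=R^\alpha=\tau^\beta$, so $\osc^x_{Q_1}w\le C$. Moreover, $\tilde\sigma=\sigma\tau^{1-2\theta}\le1$ and $\|g\|_{\tilde\sigma}\le K$. Lemma \ref{time} gives $\osc_{Q_1}w\le C$, which is the estimate in time.
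\end{proof}

By scaling and covering, this proves the estimate in Theorem \ref{holder}. At the threshold, the diffusion yields a further gain.

\begin{proposition}\label{little}
Let $\Lambda=\Lambda_*$ and $\sigma=1$. For every $\eps>0$ there exists $r>0$, depending only on $\eps,K,N,\gamma,q,h_0$, such that
\[
|u(x,t)-u(y,t)|\le\eps|x-y|^{\alpha_0}\qquad\text{if }(x,t),(y,t)\in Q_{1/2},\ |x-y|\le r .
\]
\end{proposition}

\begin{proof}
Here $\alpha=\alpha_0$, $\theta=1/2$ and $\beta=\alpha_0/2$. We claim that $\Theta(t)\to0$ as $t\to0$, uniformly with respect to $u$ and $f$.

\smallskip
\textbf{1. Choice of the scales.} Otherwise, there are $u_n,f_n$ and $s_n\to0$ with $\inf_n\Theta_n(s_n)>0$. Split $[s_n,\sqrt{s_n}]$ into $k_n$ intervals of equal logarithmic length, where both $k_n$ and this length diverge. On one of them, the monotone function in \eqref{monot} varies by at most $C/k_n$. Let $t_n$ be its geometric midpoint. Along a subsequence, $\Theta_n(t_n\,\cdot)$ converges to a positive constant, locally uniformly on $(0,\infty)$. Since the $\Ec_n$ are nondecreasing, the definition of $\bar\Ec_n$ implies that, for some $\Ec_\infty>0$,
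\begin{equation}\label{elim}
t_n^{-\beta}\Ec_n(t_nt)\to\Ec_\infty\,t^\beta\qquad\text{for all }t>0 .
\end{equation}

\smallskip
\textbf{2. The limit problem.} Set
\[
v_n(x,t)=\frac{u_n(\sqrt{t_n}x,t_nt)-u_n(0,0)}{t_n^\beta},\qquad W^n_t=\frac{W_{t_nt}}{\sqrt{t_n}},\qquad A^n_t=\frac1{\sqrt{t_n}}\int_0^{t_nt}b^n_s\,ds .
\]
By Proposition \ref{hold}, a subsequence of $v_n$ converges locally uniformly on $\R^N\times[0,\infty)$. The limit $v$ has finite global parabolic $\alpha_0$-seminorm, and $v(0,0)=0$. The rescaled right-hand sides vanish in $L^q$. Hence, for each constant vector $c$,
\[
\mu_c:=\partial_tv+\Delta v+c\cdot Dv+\ell_0|c|^{\gamma'}
\]
is a nonnegative distribution, and therefore a measure. The mollifications of $v$, with a kernel using later times only, have bounded gradient and satisfy all these inequalities pointwise. By It\^o's formula, for every adapted control $c_s$ of finite energy,
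\begin{equation}\label{sub}
\E\,v\Big(\int_0^tc_s\,ds+\sqrt2W_t,\,t\Big)+\ell_0\E\int_0^t|c_s|^{\gamma'}ds\ge0 .
\end{equation}
If $c$ is a constant vector, the left-hand side is at least $\iint_{\R^N\times(0,t)}\Gamma(x-cs,s)\,d\mu_c$, where $\Gamma$ is the heat kernel. In that case, equality in \eqref{sub} forces $\mu_c=0$ on $\R^N\times(0,t)$.

The left-hand side of \eqref{elim} is $\E\int_0^t|\dot A^n|^{\gamma'}$. Thus $(W^n,A^n)$ is tight, and a subsequence converges in law to a pair $(W,A)$. In the filtration $(\mathcal F_t)$ generated by this pair, $W$ is a Brownian motion. By lower semicontinuity, $A_t=\int_0^tb_s\,ds$, with
\begin{equation}\label{lsc}
\E\int_s^t|b_r|^{\gamma'}dr\le\Ec_\infty(t^\beta-s^\beta),\qquad0\le s<t .
\end{equation}
We can pass to the limit in \eqref{leader}, written at time $t_nt$ and divided by $t_n^\beta$. Indeed, the exit probabilities vanish, and the bound $|v_n|\le C(|x|+\sqrt t)^{\alpha_0}$ gives uniform integrability. We get
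\begin{equation}\label{super}
\E\,v(A_t+\sqrt2W_t,t)+\ell_1\Ec_\infty t^\beta\le0 .
\end{equation}

\smallskip
\textbf{3. The case of equality.} Fix $t>0$. By \eqref{sub} and \eqref{super}, every adapted $c$ with $\int_0^tc=A_t$ satisfies $\ell_0\E\int_0^t|c|^{\gamma'}\ge\ell_1\Ec_\infty t^\beta$. For the delayed control $c_s=\frac{2s}tb_{s^2/t}$, on the other hand, \eqref{ell} and \eqref{lsc} give
\[
\ell_0\E\int_0^t|c_s|^{\gamma'}ds\le\frac{\ell_1\Ec_\infty}\alpha\int_0^t(r/t)^\kappa\,d(r^\beta)=\ell_1\Ec_\infty t^\beta .
\]
So this control has minimal, and positive, energy, and it gives equality in \eqref{sub}.

Let $0<s<t$. The restriction of $c$ to $[s^2/t,s]$ is $\mathcal F_{s^2/t}$-measurable. Replacing it by its time average therefore gives another adapted control with the same integral. By minimality and strict convexity, $c$ is almost surely constant on $[s^2/t,s]$, and hence on $(0,t)$.

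For $t=1$ this shows that $A_r=\sqrt r\,\xi$ on $[0,1]$, with $\xi=A_1$. The vector $\xi$ is $\mathcal F_r$-measurable for every $r>0$, so it is independent of $W$. For $t\le1$ the delayed control is $\xi/\sqrt t$. Conditioning on $\xi$ in the equality \eqref{sub}, with $t=1,\frac14,\frac19$, we find that almost surely $\mu_\xi=\mu_{2\xi}=\mu_{3\xi}=0$ on $\R^N\times(0,\frac19)$. But
\[
\mu_\xi-2\mu_{2\xi}+\mu_{3\xi}=\ell_0\big(1-2\cdot2^{\gamma'}+3^{\gamma'}\big)|\xi|^{\gamma'},
\]
and the coefficient is positive. Thus $\xi=0$, although the energy is positive. This contradiction proves the claim.

\smallskip
\textbf{4. Conclusion.} With $t=L|y|^2$, \eqref{xosc} reads
\[
u(y,0)-u(0,0)\le C\big(L^\beta(\Theta(2t)+t^{\delta_1})+L^{1-\gamma'}\big)|y|^{\alpha_0}.
\]
Choose $L$ large, then $|y|$ small, and move the base point as in Proposition \ref{hold}.
\end{proof}

\section{Interior gradient blow-up}\label{sec:ex}

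\begin{proposition}\label{example}
Let $0<\alpha<\alpha_0$ satisfy $\alpha^{\gamma-1}(\gamma-(\gamma-1)\alpha)>h_0/h_1$. For every $R>0$ there are a continuous function $u$ and a function $h$ on $[-R,R]\times[0,R]$, both smooth away from the origin, such that $h_0\le h\le h_1$ and
\[
-\partial_tu-\partial_{xx}u+h|\partial_xu|^\gamma=0,\qquad u(x,0)=\begin{cases}c_-|x|^\alpha&x\le0,\\-c_+x^\alpha&x\ge0,\end{cases}
\]
for some $c_\pm>0$.
\end{proposition}

\begin{proof}
Define $\theta$ and $\beta$ by \eqref{exps}. The assumptions say that $\theta<1/2$ and $\theta\alpha^{1-\gamma}<\Lambda$. We look for $u=t^\beta U(x/t^\theta)$ with $P=-U'>0$. For such functions,
\begin{equation}\label{quot}
\frac{\partial_tu}{|\partial_xu|^\gamma}=\frac{\beta U+\theta yP}{P^\gamma},\qquad y=\frac x{t^\theta}.
\end{equation}
Where $y>0>U$, the right-hand side equals $\theta y^\gamma|U|^{1-\gamma}\psi(k)$, with
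\[
k=\frac{yP}{|U|},\qquad\psi(k)=\frac{k-\alpha}{k^\gamma}.
\]
The function $\psi$ increases on $(\alpha,\gamma'\alpha)$ and decreases afterwards. Moreover, $\psi(\gamma'\alpha)/\psi(\gamma')=\theta\alpha^{1-\gamma}<\Lambda$.

We first glue two solutions of $\partial_tu=|\partial_xu|^\gamma/\gamma$. For a decreasing datum $g$, the method of characteristics gives
\[
u(\xi+tV(\xi),t)=g(\xi)-tV(\xi)^{\gamma'}/\gamma',\qquad\partial_xu=g'(\xi),\qquad V=|g'|^{\gamma-1}.
\]

\smallskip
\textbf{1. The left solution.} Take $g(\xi)=|\xi|^\alpha$ for $\xi<0$. Then $V$ is increasing and diverges as $\xi\uparrow0$. So $\xi\mapsto\xi+tV(\xi)$ is a diffeomorphism of $(-\infty,0)$ onto $\R$ for every $t>0$. We obtain a self-similar solution $u_-$, which is smooth for $t>0$, and up to $t=0$ for $x<0$.

At $t=1$, as $\xi\uparrow0$, its profile satisfies $y\sim V$, $U_-\sim-V^{\gamma'}/\gamma'$ and $P=V^{\gamma'-1}$. Hence $k\to\gamma'$. Fix $y_1>0$ so large that $U_-(y_1)<0$ and the corresponding value $k_1$ satisfies
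\[
k_1>\gamma'\alpha,\qquad\Lambda':=\psi(\gamma'\alpha)/\psi(k_1)<\Lambda .
\]
Let $k_2\in(\alpha,\gamma'\alpha)$ solve $\psi(k_2)=\psi(k_1)$, and set $P_i=k_i|U_-(y_1)|/y_1$. At the point $(y_1,U_-(y_1))$, the quotient \eqref{quot} equals $1/\gamma$ for $P=P_1,P_2$. It lies in $[1/\gamma,\Lambda'/\gamma]$ for all $P\in[P_2,P_1]$.

\smallskip
\textbf{2. The right solution.} The equality at $P_2$ reads
\[
V_2:=P_2^{\gamma-1}=\gamma\theta y_1(1-\alpha/k_2),\qquad\text{so that}\quad V_2<\theta y_1 .
\]
Let $\xi_2=y_1-V_2>0$. Take $g(\xi)=-c\,\xi^\alpha$ for $\xi>0$, with $c$ such that $g'(\xi_2)=-P_2$. The derivative of $\xi+V(\xi)$ is $1-(\frac1\theta-1)V(\xi)/\xi$. It is increasing in $\xi$, and it is positive at $\xi_2$ because $V_2<\theta y_1$. We obtain a self-similar solution $u_+$, smooth on $\{t\ge0,\ x\ge y_1t^\theta\}$ minus the origin, with $-U_+'(y_1)=P_2$. Since the quotient \eqref{quot} equals $1/\gamma$ for $u_+$, we also have $U_+(y_1)=U_-(y_1)$.

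\smallskip
\textbf{3. Smoothing and diffusion.} Let $U=U_-$ for $y\le y_1$ and $U=U_+$ for $y\ge y_1$. Replace $U$ by $U+\chi\,(U*\rho_\eps-U)$, where $\rho_\eps$ is a mollifier and $\chi$ is a fixed cutoff equal to $1$ near $y_1$. The values of $U$ change by $o(1)$. The slopes change by $o(1)$ where $|y-y_1|>\eps$, and elsewhere $P$ stays within $o(1)$ of $[P_2,P_1]$.

For small $\eps$, the quotient \eqref{quot} thus takes values in a compact interval of positive numbers whose endpoints have ratio less than $\Lambda$. Multiplying $u$ by a constant, we place this interval inside $(h_0,h_1)$.

Now $u$ is smooth, with $\partial_xu<0$, on $\{t\ge0\}$ minus the origin. Under $(x,t)\mapsto(\lambda^\theta x,\lambda t)$, the function $\partial_{xx}u/|\partial_xu|^\gamma$ is homogeneous of degree $1-2\theta>0$. It therefore tends to zero at the origin, and
\[
h:=\frac{\partial_tu+\partial_{xx}u}{|\partial_xu|^\gamma}\in[h_0,h_1]
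\]
in a neighborhood of the origin. A parabolic scaling makes this neighborhood as large as we wish.
\end{proof}

We can now prove the negative parts of Theorems \ref{maxreg} and \ref{holder}. Let $\Lambda>\Lambda_*$, and let $\alpha'\le\alpha_0$ be larger than the exponent in \eqref{alpha}. Apply Proposition \ref{example} with an exponent strictly between the two. Regard $u$ as a function of $(x_1,t)$, and translate $Q$ so that the origin lies in the given subcylinder.

Let $u_\eps=u$ for $t\ge\eps$. For $t\le\eps$, let $u_\eps$ solve $-\partial_tu_\eps-\Delta u_\eps+h_0|Du_\eps|^\gamma=0$ on $\R^N$, with terminal datum $u(\cdot,\eps)$ cut off outside $\Omega$. This solution is global and smooth, by the maximum principle for $u_\eps$ and $Du_\eps$. The functions $u_\eps\in W^{2,1}_\infty(Q)$ are uniformly bounded, and solve equations of the required form with $f=0$. They are unbounded in $C^{\alpha'}_x$ near the origin. Since $W^{2,1}_q\hookrightarrow C^{\alpha_0}_x$, \eqref{mr} fails as well.

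\section{Higher integrability of the gradient}\label{sec:mey}

In this section we prove Theorem \ref{meyers}. Write $P_r=B_r\times(-r^2,r^2)$. By parabolic scaling and covering, we may assume that \eqref{S} holds on $P_3$ with $\sigma=1$, $|u|\le K$ and $\|f\|_{L^q}\le1$. Here $c$ and $C$ do not depend on $K$, while $C_K$ may. Testing the lower bound in \eqref{S} with a cutoff gives $\iint_{P_2}|Du|^\gamma\le C_K$.

\smallskip
\textbf{1. Intrinsic cylinders.} For $\lambda\ge1$ and $z=(x,t)$, let
\[
\tau(r)=\min\{r^2,\,r\lambda^{1-\gamma}\},\qquad P^\lambda_r(z)=B_r(x)\times(t-\tau(r),t+\tau(r)).
\]
Note that $k\tau(r)\le\tau(kr)\le k^2\tau(r)$ for $k\ge1$. Set
\[
J(z,r)=\max\bigg\{\frac{\osc^x_{P^\lambda_r(z)}u}{\lambda r},\ \frac1{\lambda^{\gamma q}|P^\lambda_r|}\iint_{P^\lambda_r(z)}f^q\bigg\}.
\]
Suppose that $R\le1$ and $J(z,R)\le1$, and let
\[
w(y,s)=\frac{u(x+Ry,t+\tau(R)s)-u(z)}{\lambda R}\qquad\text{on }P_1 .
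\]
We claim that
\begin{equation}\label{unif}
w\text{ has a uniform modulus of continuity on }P_{1/2},\qquad\iint_{P_{1/2}}|Dw|^\gamma\le C .
\end{equation}
The function $w$ satisfies \eqref{S} with viscosity $\sigma$, coefficients $\mu h_0,\mu h_1$ and right-hand side $g$, where
\[
\sigma=\frac{\tau(R)}{R^2},\qquad\mu=\frac{\tau(R)\lambda^{\gamma-1}}R,\qquad g=\mu\lambda^{-\gamma}f .
\]
We have $\max\{\sigma,\mu\}=1$, $\osc^xw\le1$ and $\|g\|_{L^q}\le C\mu$.

Let $\mu_1<1$ be a small constant. If $\mu\le\mu_1$, then $\sigma=1$. Lemmas \ref{time} and \ref{small}, with a covering, bound $w$ in $W^{2,1}_q(P_{1/2})$, and \eqref{unif} follows.

If $\mu>\mu_1$, then $\|g\|_\sigma\le C$. This is clear when $\sigma=1$. When $\mu=1$, the change of variables is \eqref{scale}, so $\|g\|_\sigma\le\tau(R)^\delta\le 1$. Lemma \ref{time} now bounds $w$. Proposition \ref{hold}, applied to $\mu^{\gamma'-1}w$ and its time translates, gives the modulus of continuity. Testing the lower bound in \eqref{S} with a cutoff gives the integral estimate. This proves \eqref{unif}.

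\smallskip
\textbf{2. Covering of the level sets.} Let $1\le\rho<\rho'\le2$, $d=\rho'-\rho$, and $\lambda\ge\lambda_0:=C_Kd^{-N-2}$. For $z\in P_\rho$ and $r\le d$ we have $P^\lambda_r(z)\subset P_{\rho'}$. Since $|P^\lambda_r|\ge cr^{N+2}\lambda^{1-\gamma}$, a large $C_K$ ensures that $J(z,r)<1$ for $d/20\le r\le d$. The open set
\[
E_\lambda=\{z\in P_\rho:\ J(z,r)>1\text{ for some }r\le d\}
\]
contains $P_\rho\cap\{|Du|>\lambda\}$, as one sees by letting $r\to0$.

For $z\in E_\lambda$, let $r_z<d/20$ be the largest radius in $(0,d]$ with $J(z,r_z)=1$. Vitali's selection gives disjoint cylinders $S_j=P^\lambda_{r_j}(z_j)$, $r_j=r_{z_j}$, such that each $P^\lambda_{r_z}(z)$ meets some $S_j$ with $r_z\le2r_j$. As $\tau(r)+\tau(2r)\le\tau(5r)$, the cylinders $P^\lambda_{5r_j}(z_j)$ cover $E_\lambda$.

Apply Step 1 at $z_j$ with $R=20r_j$. In the new variables, $P^\lambda_{5r_j}(z_j)$ lies in $P_{1/2}$, and $S_j$ becomes $S=B_{1/20}\times(-a,a)$ with $\frac1{400}\le a\le\frac1{20}$. Hence
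\begin{equation}\label{upper}
\iint_{P^\lambda_{5r_j}(z_j)}|Du|^\gamma\le C\lambda^\gamma|S_j| .
\end{equation}
We also have
\begin{equation}\label{lower}
|S_j|\le C\,|S_j\cap\{|Du|>c\lambda\}|+\lambda^{-\gamma q}\iint_{S_j}f^q .
\end{equation}
This is immediate if the second entry of $J(z_j,r_j)$ equals $1$. Otherwise $\osc^x_Sw=1/20$. By the uniform modulus of continuity, $w(\cdot,s)$ is then at distance at least $c$ from the constants in $L^1(B_{1/20})$, for all $s$ in an interval of length $c$. Poincar\'e's inequality gives $\iint_S|Dw|\ge c$. Together with the $L^\gamma$ bound in \eqref{unif}, this shows that $|Dw|>c$ on a subset of $S$ of measure at least $c$, for a smaller $c$. So \eqref{lower} holds.

Summing over $j$, we obtain from \eqref{upper} and \eqref{lower}
\begin{equation}\label{level}
\iint_{P_\rho\cap\{|Du|>\lambda\}}|Du|^\gamma+\lambda^\gamma|E_\lambda|\le C\lambda^\gamma\,|P_{\rho'}\cap\{|Du|>c\lambda\}|+C\lambda^{\gamma-\gamma q}.
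\end{equation}

\smallskip
\textbf{3. Conclusion.} Multiply \eqref{level} by $\eps\lambda^{\eps-1}$, with $\eps>0$ small, and integrate over $\lambda>\lambda_0$:
\[
\iint_{P_\rho}|Du|^{\gamma+\eps}\le C\eps\iint_{P_{\rho'}}|Du|^{\gamma+\eps}+C_K(\rho'-\rho)^{-\eps(N+2)}.
\]
Fix $\eps<\gamma(q-1)/2$ with $C\eps\le1/2$. The usual iteration \cite[Lemma 6.1]{Giusti} bounds $|Du|^\gamma$ in $L^{q_1}(P_{3/2})$, where $q_1=1+\eps/\gamma$. The bounds on $\partial_tu$ and $D^2u$ follow from linear theory. \qed

\smallskip
We record one more consequence of \eqref{level}. With $\rho=1$ and $\rho'=3/2$,
\begin{equation}\label{Elam}
|E_\lambda|\le C_K\lambda^{-\gamma q_1}\qquad\text{for }\lambda\ge\lambda_0 .
\end{equation}

\section{Proofs of Theorems \ref{maxreg} and \ref{exist}, and final remarks}\label{sec:max}

\begin{proof}[Proof of Theorem \ref{maxreg}]
The case $\Lambda>\Lambda_*$ was treated in Section \ref{sec:ex}. If $\Lambda\le\Lambda_*$, increase $h_1$ so that $\Lambda=\Lambda_*$. Let $\mu_0$ be as in Lemma \ref{small}, and define $\eps$ by $h_1\eps^{\gamma-1}=\mu_0$. By Proposition \ref{little}, there is a uniform $r>0$ such that, for all $(x_0,t_0)\in \overline{Q'}$, the function
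\[
w(y,s)=\eps^{-1}r^{-\alpha_0}u(x_0+ry,t_0+r^2s)
\]
has $\osc^x_{Q_1}w\le1$. It satisfies $|\partial_sw+\Delta w|\le\mu_0|Dw|^\gamma+g$, with $\|g\|_{L^q}\le\eps^{-1}r^{2\delta}K$. After reducing $r$, Lemma \ref{small} applies, and \eqref{mr} follows by covering.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $u$ satisfy \eqref{S} on the torus with $\sigma=1$, and let $\varphi\in C^\infty(\T^N)$. If $t_1-t$ is small in terms of $\|f\|_{L^q}$ and $h_1$, then
\begin{equation}\label{sup}
\|u(t)-\varphi\|_\infty\le\|u(t_1)-\varphi\|_\infty+C_\varphi(t_1-t)^{\alpha_0/2}.
\end{equation}
Indeed, let $\zeta$ be the barrier of Lemma \ref{barrier} on $\T^N\times[t,t_1]$. As in the proof of Lemma \ref{time}, the function $\pm(u-\varphi)-\zeta-C(t_1-s)$ has its maximum at $s=t_1$ when $C$ is large.

\smallskip
\textbf{1. Approximation.} Let $\chi_n(\xi)$ be compactly supported cutoffs, equal to $1$ for $|\xi|\le n$, and set
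\[
R_n=\chi_n(\xi)\big(H-h_0|\xi|^\gamma\big),\qquad H_n=h_0|\xi|^\gamma+R_n .
\]
Then $H_n$ satisfies \eqref{growth}, and $|R_n|\le C_n+f$. Take smooth $u_{T,n}\to u_T$ uniformly. Let $\mathcal X$ be the Banach space of continuous $v$ with $Dv\in L^{\gamma q}$. For $s\in[0,1]$, let $u=\mathcal T_sv$ solve
\[
-\partial_tu-\Delta u+h_0|Dv|^\gamma+sR_n(x,t,v,Dv)=0,\qquad u(T)=su_{T,n}.
\]
This is a compact homotopy, since $W^{2,1}_q$ embeds compactly in $\mathcal X$.

Extend a fixed point by $su_{T,n}$ for $t>T$. It satisfies \eqref{S} with $h_1=h_0$ and right-hand side $C_n'+f$. By \eqref{sup} and Theorem \ref{maxreg}, fixed points are bounded in $\mathcal X$, uniformly in $s$. A fixed point of $\mathcal T_0$ solves a homogeneous linear problem with drift in $L^{\gamma'q}$, and $\gamma'q>N+2$, so it is zero. Its index is $1$, because $\|\mathcal T_0v\|\le C\|v\|^\gamma$. By Leray-Schauder degree theory, $\mathcal T_1$ has a fixed point $u_n\in W^{2,1}_q$.

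\smallskip
\textbf{2. Passage to the limit.} The functions $u_n$ satisfy \eqref{S} with the original $h_0,h_1,f$. They are bounded and equicontinuous, by \eqref{sup} and Proposition \ref{hold}. By Theorem \ref{meyers}, along a subsequence $u_n\to u$ uniformly and weakly in $W^{2,1}_{q_1,\rm loc}$, and $Du_n\to Du$ almost everywhere. The terms $H_n(x,t,u_n,Du_n)$ converge almost everywhere and are bounded in $L^{q_1}_{\rm loc}$. Hence $u$ solves \eqref{hj}.

\smallskip
\textbf{3. The singular set.} Let $\Sigma$ be the set of points having no neighborhood in which $u\in W^{2,1}_q$. It is empty for $\Lambda\le\Lambda_*$, by Theorem \ref{maxreg}.

In general, localize as in Section \ref{sec:mey}, and replace the $u_n$ by smooth approximations. For small $r$, let $\lambda=(\mu_1/r)^{\gamma'-1}$, so that $\tau(r)=r^2$ and $\mu=\mu_1$. Suppose that $z\in P_1$ lies outside $E_\lambda(u_n)$ for infinitely many $n$. Then Step 1 of Section \ref{sec:mey} bounds these $u_n$ in $W^{2,1}_q(z+P_{r/2})$, so $z+P_{r/2}$ does not meet $\Sigma$. By Fatou's lemma and \eqref{Elam},
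\[
\big|\{z\in P_1:\ (z+P_{r/2})\cap\Sigma\ne\emptyset\}\big|\le C\lambda^{-\gamma q_1}=Cr^{\gamma'q_1}.
\]
This bounds the local parabolic Minkowski dimension of $\Sigma$, and hence its Hausdorff dimension, by $N+2-\gamma'q_1$.
\end{proof}

\begin{remark}[On the local ratio]
In the model case, \eqref{mr} holds as soon as $\operatorname{ess\,sup}h\le\Lambda_*\operatorname{ess\,inf}h$ on all cylinders of some fixed size. Since $\Lambda_*>e/2$, local relative oscillations of $35\%$ are admissible for every $\gamma$ and $N$. On the other hand, Section \ref{sec:ex} shows that in general the constant in \cite[Theorem 1.1]{Ci} cannot depend on $h$ only through $h_0$ and $h_1$.
\end{remark}

\begin{remark}[On the case $\Lambda>\Lambda_*$]
We do not know the best exponent $q_1$, nor the largest possible dimension of $\Sigma$. The function in Proposition \ref{example}, seen in $\R^N$, is singular on a set of dimension $N-1$. We make no claim of uniqueness in Theorem \ref{exist}.
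\end{remark}

\appendix
\section{Auxiliary estimates}\label{app}

The first lemma is a dual form of the Fokker-Planck estimate in \cite[Lemma A.2]{Ci}.

\begin{lemma}\label{barrier}
Let $0<\sigma\le1$, and let $f\ge0$ be continuous on $D=\overline B_1\times[0,t]$, with $\|f\|_\sigma\le k$ for some $k>0$. There are $C_0,C$ depending on $N,\gamma,q$, and a smooth function $\zeta$, such that on $D$
\[
-\partial_s\zeta-\sigma\Delta\zeta\ge f+\eta^{1-\gamma}|D\zeta|^\gamma,\qquad0\le\zeta\le C\eta\,t^{\alpha_0/2},\qquad\text{where }\eta=C_0k\,t^\delta .
\]
The same holds on $\T^N\times[0,t]$ if $t\le1$. Moreover, let $dX=b\,ds+\sqrt{2\sigma}\,dW$ with $b$ adapted, and suppose that $X$ stays in $\overline B_1$ up to a stopping time $\tau\le t$. Then
\begin{equation}\label{krylov}
\E\int_0^\tau f(X_s,s)\,ds\le Ck\,t^\delta\Big(\E\int_0^\tau|b_s|^{\gamma'}ds+t^{\alpha_0/2}\Big).
\end{equation}
\end{lemma}

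\begin{proof}
The substitution $\zeta(x,s)=\sigma^{\gamma'/2}t^{\alpha_0/2}\hat\zeta(x/\sqrt{\sigma t},s/t)$ reduces the construction to $\sigma=t=1$, with $k$ replaced by $kt^\delta$, on another ball or on a larger torus. The constants below do not depend on their size.

Choose a continuous, compactly supported $F\ge0$, with $F>f$ on $D$ and $\|F\|_{L^q}\le2k$. On the time interval $(-1,2)$, consider
\[
-\partial_sz-\Delta z=F/\eta+|Dz|^\gamma,\qquad z(2)=0 .
\]
We have $\|Dz\|_{L^{\gamma q}}+\|z\|_\infty\le C\|z\|_{W^{2,1}_q}$ and $\|F/\eta\|_{L^q}\le2/C_0$. For $C_0$ large, the contraction principle gives a solution in a small ball of $W^{2,1}_q$, and $0\le z\le C$. Let $\zeta$ be a fine mollification of $\eta z$. It satisfies the required inequality by Jensen's inequality.

Finally, $b\cdot D\zeta\le\eta^{1-\gamma}|D\zeta|^\gamma+\eta|b|^{\gamma'}$, so It\^o's formula for $\zeta(X_s,s)$ gives \eqref{krylov}.
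\end{proof}

\begin{lemma}\label{time}
Let $0<\sigma\le1$ and $|\partial_tu+\sigma\Delta u|\le h_1|Du|^\gamma+f$ on $\overline Q_1$. If $\osc^xu\le K$ and $\|f\|_\sigma\le K$, then $\osc u\le C(K,h_1,N,\gamma,q)$.
\end{lemma}

\begin{proof}
It suffices to bound the oscillation on time intervals $[t_0,t_1]$ so short that the barrier of Lemma \ref{barrier} has $\eta^{1-\gamma}\ge2^\gamma h_1$. Let $a=K+\|\zeta\|_\infty$ and
\[
\Phi=\pm u-\zeta-2a|x|^2-M(t_1-t),\qquad M>2^\gamma h_1(4a)^\gamma+4aN .
\]
The maximum of $\Phi$ is not attained where $|x|=1$, since there $\Phi(x,t)<\Phi(0,t)$. At a maximum point with $|x|<1$ and $t<t_1$ we would have $|Du|\le|D\zeta|+4a$, and
\[
0\le-\partial_t\Phi-\sigma\Delta\Phi\le h_1|Du|^\gamma-\eta^{1-\gamma}|D\zeta|^\gamma+4aN-M<0 .
\]
So the maximum is attained at $t=t_1$, and the bound follows.
\end{proof}

The last lemma combines the doubling of variables of Ishii and Lions \cite{IL} with the interpolation argument used in \cite{CGpar,Ci}.

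\begin{lemma}\label{small}
There exist $\mu_0,C>0$, depending on $N,\gamma,q$, with the following property. If
\[
|\partial_tu+\Delta u|\le\mu_0|Du|^\gamma+f\ \text{ on }\overline Q_1,\qquad\osc^x_{Q_1}u\le1,\qquad\|f\|_{L^q(Q_1)}\le\mu_0,
\]
then the norms of $\partial_tu$, $D^2u$ and $|Du|^\gamma$ in $L^q(Q_{1/2})$ are at most $C$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the barrier with $k=\mu_0$. For small $\mu_0$, the functions $u^\pm=u\pm\zeta$ satisfy
\begin{equation}\label{pm}
\pm(\partial_t+\Delta)u^\pm\le2^\gamma\mu_0|Du^\pm|^\gamma .
\end{equation}
Fix $(x_0,t_0)\in\overline Q_{1/2}$, $L=32N+3$ and $\omega(r)=r-r^2/8$. On $\overline B_1\times\overline B_1\times[t_0,1]$ consider
\[
\Phi=u^-(x,t)-u^+(y,t)-L\omega(|x-y|)-16|x-x_0|^2-2(t-t_0).
\]
Suppose that $\Phi$ has a positive maximum. At that point $x\ne y$, $|x|,|y|<1$ and $t<1$. Also, $|Du^-(x,t)|$ and $|Du^+(y,t)|$ are at most $L+8$.

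Take an orthonormal basis with $e_1$ parallel to $x-y$. Add $\partial_t\Phi$ and the second derivatives of $\Phi$ in the directions $(e_1,-e_1)$ and $(e_j,e_j)$, $j\ge2$. All of them are nonpositive, so
\[
(\partial_t+\Delta)u^-(x,t)-(\partial_t+\Delta)u^+(y,t)\le2+32N-L=-1 .
\]
For small $\mu_0$ this contradicts \eqref{pm}. Therefore $\Phi\le0$, which gives
\[
\osc^x_{Q_\rho}u\le2L\rho+C\mu_0\qquad\text{for }\rho\le1/2 .
\]
Choose $\rho$, and then $\mu_0$, so that the right-hand side is at most $\rho^{\alpha_0}$. Then $\rho^{-\alpha_0}u(\rho x,\rho^2t)$ satisfies the same hypotheses as $u$, and we can iterate. After reducing $\mu_0$ by a fixed factor, the iteration applies to $u(x_0+x/4,t_0+t/16)$ for every $(x_0,t_0)\in\overline Q_{3/4}$. So the $\alpha_0$-H\"older seminorm of $u(\cdot,t)$ on $B_{3/4}$ is bounded for $t\le9/16$, by a constant independent of $\mu_0$.

By Lemma \ref{time}, we may assume $|u|\le C$. On balls of radius between $1/2$ and $1$, Nirenberg's inequality \cite{Ni} states that
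\[
\||Dv|^\gamma\|_{L^q}\le C\big([v]_{\alpha_0}^{\gamma-1}\|D^2v\|_{L^q}+[v]_{\alpha_0}^\gamma\big).
\]
Let $\Psi(r)=\|\partial_tu\|_{L^q(Q_r)}+\|D^2u\|_{L^q(Q_r)}$. For $\frac12\le r<r'\le\frac34$, the interior estimate for the heat equation \cite[Theorem 7.22]{Li} and the previous inequality give
\[
\Psi(r)\le C\mu_0\||Du|^\gamma\|_{L^q(Q_{r'})}+\frac C{(r'-r)^2}\le C\mu_0\Psi(r')+\frac C{(r'-r)^2}.
\]
If $C\mu_0\le1/2$, we conclude by \cite[Lemma 6.1]{Giusti}.
\end{proof}

\end{document}
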